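\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\NC}{\mathcal{NC}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}

\begin{document}

\title[The range of $\epsilon$-independence]{Weighted cumulants and\\ the range of $\epsilon$-independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebrahimi-Fard, Patras and Speicher characterized $\epsilon$-independence by the vanishing of mixed cumulants, for a matrix $\epsilon$ of zeros and ones and for subalgebras which are assumed to commute accordingly. We remove the commutation hypothesis and extend the characterization to cumulants defined by weights on partitions, $\epsilon_{ij}$ being the weight of a single crossing. For multiplicative weights, the values of $\epsilon_{ij}$ compatible with positivity are exactly those in $[0,\frac12]\cup\{1\}$. The resulting independences are described by freeness with amalgamation, and the values $0$ and $1$ are shown to be rigid.
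\end{abstract}

\maketitle

\section{Introduction}

M\l otkowski's $\epsilon$-independence \cite{Ml,SW} prescribes the joint distribution of subalgebras $A_i$ in such a way that $A_i$ and $A_j$ are classically independent if $\epsilon_{ij}=1$ and free if $\epsilon_{ij}=0$. The main theorem of Ebrahimi-Fard, Patras and Speicher \cite{EPS} says that, for subalgebras already known to commute whenever $\epsilon_{ij}=1$, it is equivalent to the vanishing of the mixed cumulants built on $\epsilon$-noncrossing partitions. Later mixtures, such as BMT independence \cite{AMV} and the bigraph independence of Gilliers and Jekel \cite{GJ}, allow Boolean and monotone pairs too, but each pair is still in one of the five natural relations. Intermediate values of $\epsilon_{ij}$ are familiar for Gaussian variables \cite{Sp93}, and cumulants with weighted crossings were proposed in \cite{Ni,An}. For arbitrary algebras there are obstructions. The tensor and the free product are the only associative unital universal products \cite{Sp97}, the $q$-Gaussian variables do not come from a universal rule for mixed moments \cite{LM}, and the interpolation of Benaych-Georges and L\'evy has no cumulants in the sense of \cite{BL}.

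We ask for no associativity, replace the set of $\epsilon$-noncrossing partitions by a weight on decorated partitions, and let $\epsilon_{ij}$ be the weight of a single crossing. Our main result, Theorem~\ref{main}, determines how far the theorem of \cite{EPS} then extends. For multiplicative weights, \emph{the possible values of $\epsilon_{ij}$ are exactly those in $[0,\frac12]\cup\{1\}$}. Every symmetric matrix with such entries belongs to an independence which is defined for all noncommutative probability spaces, preserves states and traces, and is characterized by vanishing of mixed cumulants. For diffuse subalgebras of a tracial von Neumann algebra we also identify the property which weighted free cumulants detect: the mixed ones vanish for some weight if and only if each subalgebra is free from the others over an algebra that is classically independent of it. If all $\epsilon_{ij}$ are $0$ or $1$, vanishing of mixed cumulants forces $\epsilon$-independence, whatever the other values of the weight.

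Two further results are proved on the way. The commutation hypothesis of \cite{EPS} is removed in arbitrary noncommutative probability spaces (Theorem~\ref{nocomm}). Moreover, the explicit weight which raises $\epsilon_{ij}$ to the genus of a partition preserves positivity exactly when every $1/\epsilon_{ij}$ is a Jones index (Theorem~\ref{jones}).

\medskip

Section~\ref{prelim} collects notation and quoted results. Section~\ref{weights} introduces weights and contains the purely algebraic statements. Section~\ref{semigroup} treats positivity, and Section~\ref{values} constructs the independences with fractional $\epsilon$. The main theorem occupies Section~\ref{vanishing}.

\section{Preliminaries}\label{prelim}

Algebras are complex and unital, and subalgebras share the unit. Section~\ref{weights} is valid over any field of characteristic zero. A noncommutative probability space $(A,\phi)$ is an algebra with a unital linear functional. The \emph{joint distribution} of subalgebras $(A_i)_{i\in I}$ is the functional induced by $\phi$ on their unital free product. We put $a^\circ=a-\phi(a)1$.

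The elements of $I$ are called \emph{colours}, and we fix a total order on $I$. A \emph{decoration} is a map $d:[n]\to I$, its level sets form the partition $\ker d$, and $\mathcal P_n^d$ is the set of partitions of $[n]$ decorated by $d$, ordered by refinement. A restriction $\Gamma_{|X}$ carries the induced order and decoration. We write $\Gamma(k)$ for the successor of $k$ in its block, read cyclically. A \emph{word} with decoration $d$ is a tuple $\ba=(a_1,\dots,a_n)$ with $a_k\in A_{d(k)}$. For $V\subset[n]$, $a_V$ denotes the subword or its product, and $\psi^\Gamma(\ba)=\prod_{V\in\Gamma}\psi(a_V)$. We call $\Gamma\in\mathcal P_n^d$ \emph{layered} if $\Gamma\le\ker d$ and no two blocks of the same colour cross.

Let $\epsilon$ be a symmetric matrix of zeros and ones. A decoration belongs to $I_n^\epsilon$ if between any two points of the same colour $i$ there is a point of a colour $j\ne i$ with $\epsilon_{ij}=0$. The $A_i$ are \emph{$\epsilon$-independent} if $A_i$ and $A_j$ commute whenever $i\neq j$ and $\epsilon_{ij}=1$, and if $\phi(a_1\cdots a_n)=0$ for all words of centered elements with decoration in $I_n^\epsilon$. A decorated partition is \emph{$\epsilon$-noncrossing} if it can be emptied by removing blocks which are intervals and exchanging neighbouring points whose colours $i,j$ satisfy $\epsilon_{ij}=1$. The $\epsilon$-cumulants are defined by $\phi(a_1\cdots a_n)=\sum k_\epsilon^\Gamma(\ba)$, the sum being over these partitions. A cumulant is \emph{mixed} if its decoration is not constant. The main theorem of \cite{EPS} asserts that, under the commutation relations above, $\epsilon$-independence is equivalent to the vanishing of all mixed $\epsilon$-cumulants.

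Free cumulants are denoted by $\kappa$. Those of order at least two vanish when an argument is $1$, and for $\pi\in\NC_{n-1}$
\begin{equation}\label{prodarg}
\kappa^\pi(a_1,\dots,a_ra_{r+1},\dots,a_n)=\sum_{\sigma\in\NC_n,\ \sigma/r=\pi}\kappa^\sigma(a_1,\dots,a_n),
\end{equation}
where $\sigma/r$ is obtained by identifying $r$ with $r+1$ and uniting their blocks \cite[Lecture 11]{NS}. For a subalgebra $D$, let $\mathcal V_n(D)$ be the span of the forms $\phi^\pi$ on $D^n$, $\pi\in\NC_n$. By M\"obius inversion it is also the span of the $\kappa^\pi$.

Traces on von Neumann algebras are faithful normal tracial states, and $E_L$ is the trace preserving conditional expectation onto $L$. Suppose that $L\subset N$, that $D$ and $L$ generate $L\bar\otimes D$ with the product trace, and that this algebra is free from $N$ over $L$. By \cite[Section 3.2]{NSS}, for $a_k\in D$ and $x_k\in N$ the $N$-valued free cumulant of $(a_1x_1,\dots,a_{m-1}x_{m-1},a_m)$ equals the $L$-valued one with each $x_k$ replaced by $E_L(x_k)$. This is $\kappa(a_1,\dots,a_m)E_L(x_1)\cdots E_L(x_{m-1})$. Hence
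\begin{equation}\label{amalg}
\phi(x_0a_1x_1\cdots a_nx_n)=\sum_{\pi\in\NC_n}\kappa^\pi(\ba)\,\phi\big(E_\pi(x_0,\dots,x_n)\big).
\end{equation}
Here $E_\pi$ is obtained from the product $x_0\cdots x_n$ by applying $E_L$, from the inside out, to the segment $x_k\cdots x_{l-1}$ for all successive elements $k<l$ of a block of $\pi$.

A \emph{diffuse family} is a family $(A_i)_{i\in I}$ of von Neumann subalgebras without minimal projections in a tracial von Neumann algebra $(A,\phi)$. Each $A_i$ then contains commuting independent Haar unitaries $u_{i,1},u_{i,2},\dots$, called \emph{generators}. They generate a free abelian group $G_i$ with $\phi(g)=0$ for $g\ne1$. For $\Gamma,\Theta\le\ker d$, the word
\begin{equation}\label{test}
a_k=u_{d(k),k}\,u^*_{d(k),\Gamma(k)}\qquad(1\le k\le n)
\end{equation}
has $\phi^\Theta(\ba)=1$ if $\Theta\ge\Gamma$, and $\phi^\Theta(\ba)=0$ otherwise. On a diffuse family the forms $\phi^\Theta$, $\Theta\le\ker d$, are therefore \emph{linearly independent}, and so are the forms $\kappa^\Gamma$ with $\Gamma$ layered.

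\section{Weighted partitions}\label{weights}

\begin{defn}
A \emph{weight} is a scalar function $w$ on decorated partitions which equals $1$ on partitions with at most one block. Its \emph{cumulants} $k_w$ are defined recursively by
$$
\phi(a_1\cdots a_n)=\sum_{\Gamma\in\mathcal P_n^d}w(\Gamma)\,k_w^\Gamma(\ba).
$$
For $i\ne j$, we let $\epsilon_{ij}(w)$ be the weight of $\{1,3\}\amalg\{2,4\}$ with the decoration $(i,j,i,j)$. The weight is \emph{multiplicative} if $w(\Gamma)=w(\Gamma_{|J})\,w(\Gamma_{|[n]\setminus J})$ whenever $\Gamma\le\ker d$ and the interval $J$ is a union of blocks.
\end{defn}

For pairings, multiplicativity is the condition of Bo\.zejko and Speicher \cite{BS}. If $w$ is invariant under rotation of decorated partitions, it suffices to check it for initial intervals $J$.

Induction on $n$ shows that the mixed $w$-cumulants vanish on subsets $X_i\subset A_i$ if and only if all words in these subsets satisfy
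\begin{equation}\label{van}
\phi(a_1\cdots a_n)=\sum_{\Gamma\le\ker d}w(\Gamma)\,k_w^\Gamma(\ba)=\sum_{\Gamma\le\ker d}c_w(\Gamma)\,\phi^\Gamma(\ba).
\end{equation}
The second equality just expands the unmixed cumulants in moments. Its coefficients $c_w$ depend only on $w$.

\begin{exam}
The $\epsilon$-cumulants belong to the indicator function of the $\epsilon$-noncrossing partitions. A partition $\Gamma\le\ker d$ is $\epsilon$-noncrossing if and only if the colours $i,j$ of any two crossing blocks satisfy $\epsilon_{ij}=1$. Indeed, no other crossing can be undone. Conversely, a block of minimal diameter can then be moved together, since every other point between its ends belongs to a block which crosses it. Thus this weight is multiplicative, and $\epsilon_{ij}(w)=\epsilon_{ij}$.
\end{exam}

\begin{defn}
A weight has \emph{free diagonal} if it vanishes on the partitions $\Gamma\le\ker d$ which are not layered and equals $1$ on noncrossing partitions with constant decoration. Such a weight is \emph{consistent} if, for layered $\Gamma$,
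\begin{itemize}
\item[(U)] deleting a singleton block does not change $w(\Gamma)$;
\item[(M)] $w(\Gamma)=w(\Gamma/r)$ whenever $d(r)=d(r+1)$.
\end{itemize}
\end{defn}

Free diagonal corresponds to the choice $\epsilon_{ii}=0$ in \cite{EPS}. Condition (U) appears in \cite{DGSV}, and relations akin to (M) appear for associative products in \cite{GV}. With free diagonal the unmixed cumulants are free cumulants, and \eqref{van} reads
\begin{equation}\label{free}
\phi(a_1\cdots a_n)=\sum_{\Gamma\ \mathrm{layered}}w(\Gamma)\,\kappa^\Gamma(\ba).
\end{equation}
Since the other values play no role here, we regard a weight with free diagonal as a function on layered partitions.

\begin{prop}\label{product}
Let $w$ be consistent. For any noncommutative probability spaces $(A_i,\phi_i)$, the right hand side of \eqref{free} defines a functional $\phi_w$ on their unital free product which extends the $\phi_i$, called their \emph{$w$-product}. For subalgebras $A_i$ of $(A,\phi)$ with generating sets $X_i$, the following are equivalent: the joint distribution is the $w$-product; the mixed $w$-cumulants vanish on the $A_i$; they vanish on the $X_i$.
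\end{prop}

\begin{proof}
The free product is the quotient of the tensor algebra of $\bigoplus_iA_i$ by the relations $1_{A_i}=1$ and $a\otimes a'=aa'$ for $a,a'\in A_i$. The right hand side of \eqref{free} respects the first by (U), and the second by (M) and \eqref{prodarg}. The equivalences follow because words in the $X_i$ span the free product.
\end{proof}

We now give explicit examples. Think of $k\in\mathbb Z/n$ as the gap after the point $k$, and let $f(\Gamma)$ be the number of cycles of the permutation $k\mapsto\Gamma(k)-1$, which sends the gap after $k$ to the gap before $\Gamma(k)$. The \emph{genus} of $\Gamma$ is defined by
$$
2g(\Gamma)=n+1-|\Gamma|-f(\Gamma),\qquad g(\emptyset)=0 .
$$
It is a nonnegative integer which vanishes exactly for noncrossing partitions \cite{Bi}. Let $\Gamma_{ij}$ be the restriction of $\Gamma$ to the points of colours $i$ and $j$. For any symmetric scalar matrix $\epsilon$ and layered $\Gamma$ put
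\begin{equation}\label{genus}
w_\epsilon(\Gamma)=\prod_{i<j}\epsilon_{ij}^{\,g(\Gamma_{ij})},\qquad 0^0=1 .
\end{equation}

\begin{lem}\label{genuslem}
The weight $w_\epsilon$ is consistent, rotation invariant and multiplicative, and $\epsilon_{ij}(w_\epsilon)=\epsilon_{ij}$.
\end{lem}

\begin{proof}
The genus is rotation invariant and equals $1$ for a single crossing. It is additive under juxtaposition, which joins the two cycles through the outer gaps and leaves the others alone. Deleting a singleton, for $n\geq2$, identifies two successive gaps of one cycle. So $f$ is unchanged, while $n$ and $|\Gamma|$ drop by one. This gives (U).

If $r$ and $r+1$ lie in one block, the gap $r$ is a fixed point, and passing to $\Gamma/r$ lowers $n$ and $f$ by one. Suppose that $r\in V$ and $r+1\in V'$ for different blocks of the same colour. These do not cross, so, reading cyclically from $r+1$, all of $V'$ precedes all of $V$. In this order let $k$ be the last point of $V'$ and $l$ the first point of $V$. The permutation of gaps contains $k\mapsto r\mapsto l-1$, and passing to $\Gamma/r$ just omits $r$ from this cycle. Again $f$ is unchanged, while $n$ and $|\Gamma|$ drop by one. This gives (M).
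\end{proof}

\begin{thm}\label{nocomm}
Let $\epsilon$ be a symmetric matrix of zeros and ones with arbitrary diagonal. Let $(A,\phi)$ be generated by subalgebras $A_i$ with generating sets $X_i$, and consider the ideal $\mathcal N=\{x:\phi(AxA)=0\}$. The following are equivalent:
\begin{itemize}
\item[(i)] The images of the $A_i$ in $A/\mathcal N$ are $\epsilon$-independent.
\item[(ii)] The mixed $\epsilon$-cumulants vanish on the $A_i$.
\item[(iii)] The mixed $\epsilon$-cumulants vanish on the $X_i$.
\item[(iv)] The joint distribution of the $A_i$ is their $w_\epsilon$-product.
\end{itemize}
\end{thm}

Moments do not see $\mathcal N$, so the quotient is unavoidable. For a faithful state on a $*$-algebra we have $\mathcal N=0$, and the commutation relations are then a consequence of (iii).

\begin{proof}
Exchanging neighbouring points of colours $i\neq j$ with $\epsilon_{ij}=1$ does not change $w_\epsilon$. Hence the $w_\epsilon$-product descends to the quotient $\tilde A$ of the free product by the corresponding commutation relations. The $A_i$ embed in $\tilde A$, since it maps onto their tensor product.

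Let $d\in I_n^\epsilon$ and let $\Gamma$ be layered without singletons. Choose $k<l$ in a common block with $l-k$ minimal, and $k<p<l$ with $d(p)\ne d(k)$ and $\epsilon_{d(p)d(k)}=0$. The block of $p$ has no second point in $[k,l]$, so it crosses the block of $k$, and $w_\epsilon(\Gamma)=0$. Thus the $A_i$ are $\epsilon$-independent in $\tilde A$, which proves that (iv) implies (i). The theorem of \cite{EPS}, applied in $A/\mathcal N$, shows that (i) implies (ii), hence (iii). Applied in $\tilde A$, it shows that (iii) holds there. If (iii) holds in $A$, then by \eqref{van} the words in the $X_i$ have the same moments in $A$ and in $\tilde A$, which is (iv).
\end{proof}

\section{The semigroup of admissible weights}\label{semigroup}

\begin{defn}
A weight is \emph{admissible} if it is consistent and rotation invariant, and the $w$-product of any family of states on $*$-algebras is a state.
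\end{defn}

The free cumulants of a trace are cyclically invariant, so rotation invariance makes the $w$-product of traces a trace. For admissible $w$, the GNS construction therefore embeds any family of tracial von Neumann algebras in a common one, with vanishing mixed $w$-cumulants. We show that, conversely, a single diffuse family guarantees admissibility.

A \emph{half-partition} is a layered partition whose blocks are declared \emph{open} or \emph{closed}, in such a way that no open block lies between two points of another block of its colour. Its \emph{type} records the number of open blocks of each colour. Given $h,h'$ of the same type, place the mirror image of $h$ to the left of $h'$ and unite, in each colour and for each $p$, the two $p$-th open blocks counted from the middle. We denote the result by $h^*h'$. Every layered partition of the juxtaposed decoration arises exactly once in this way.

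\begin{prop}\label{transfer}
If $w$ has free diagonal and its mixed cumulants vanish on some diffuse family, then $w$ is admissible.
\end{prop}

\begin{proof}
A moment does not change if we delete an argument $1$, multiply two neighbours of the same colour, or rotate the word. Comparing coefficients in \eqref{free} gives (U), (M) and rotation invariance.

Now take arbitrary states on $*$-algebras, with the forms $\langle b,a\rangle=\phi(a^*b)$ and their tensor products. For a word $\ba$ and a half-partition $h$ with the same decoration put
$$
T_h\ba=\prod_{V\ \mathrm{closed}}\phi(a_V)\ \bigotimes_{V\ \mathrm{open}}(a_V)^\circ ,
$$
the open blocks being ordered by colour and then from left to right. The coefficients $c_w$ are supported on layered partitions. In $\phi^{h^*h'}(\ba^*,\bb)$, a block which meets both halves contributes
$$
\phi\big((a_V)^*b_{V'}\big)=\langle (b_{V'})^\circ,(a_V)^\circ\rangle+\overline{\phi(a_V)}\,\phi(b_{V'}).
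$$
Multiplying out, we obtain
\begin{equation}\label{gram}
\phi_w\big((a_1\cdots a_n)^*b_1\cdots b_m\big)=\sum_{h,h'}C(h,h')\,\langle T_{h'}\bb,T_h\ba\rangle ,
\end{equation}
where $h,h'$ have the same type and $C$ depends only on $w$. It suffices to show that the kernel $C$ is positive semidefinite for each type.

The form \eqref{gram} is positive semidefinite on linear combinations of words in the groups $G_i$ of the given diffuse family. So it is enough to prove that, for each decoration, the vectors $(T_h\ba)_h$ given by these words span a dense subspace of $\bigoplus_hH_h$. Here $H_h$ is the tensor product, over the open blocks of $h$, of the spaces $\ell^2(G_i\setminus\{1\})$ of the corresponding colours.

Fix $h$ and a basis vector $\xi=\bigotimes_Vg_V$ of $H_h$, and put $g_V=1$ for closed $V$. Fill all positions but one of each block $V$ with distinct new generators, and choose the remaining entry so that $a_V=g_V$. Average over $K$ disjoint choices of the new generators and let $K\to\infty$. If some block of $h'$ is not a union of blocks of $h$, the $K$ vectors $T_{h'}\ba$ are orthogonal and of norm at most one, so their average tends to zero. For all other $h'$ they do not depend on the choice. If $h'$ has the same blocks as $h$, they equal $\xi$ for $h'=h$ and $0$ otherwise. The limit is thus $\xi$ plus components indexed by half-partitions with fewer blocks. Density follows by induction on the number of blocks.
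\end{proof}

\begin{cor}\label{semi}
A consistent and rotation invariant weight is admissible as soon as the functional
$$
s_{d(1)}\cdots s_{d(n)}\longmapsto\sum_{\Gamma\ \mathrm{layered\ pairing}}w(\Gamma)
$$
is positive on the polynomials in selfadjoint indeterminates $s_i$.
\end{cor}

\begin{proof}
This functional is the $w$-product of standard semicircle laws. It is a tracial state and these laws have compact support, so the $s_i$ act boundedly in the GNS representation. The algebras $W^*(s_i)$ form a diffuse family, and \eqref{free} extends to them by normality in each argument.
\end{proof}

A monomial in generators of a group and their inverses is called \emph{quadratic} if each generator which occurs does so exactly twice, with opposite exponents. Let $F$ be the free group on generators $g_{i,k}$ of colour $i$, with $k\ge1$. For consistent $w$, let $\chi_w$ be the function on $F$ given by the $w$-product of the canonical traces. Generators of one colour are free Haar unitaries, so \eqref{free} gives
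\begin{equation}\label{quad}
\chi_w(x)=w(\Gamma)\quad\text{if $x$ is quadratic with associated pairing $\Gamma$.}
\end{equation}
It also gives $\chi_w(x)=0$ if some generator occurs exactly once, or exactly twice with equal exponents.

\begin{prop}\label{schur}
Pointwise products and pointwise limits of admissible weights are admissible. In particular, if $w^{ij}$ is an admissible weight for the two colours $i<j$, then $w(\Gamma)=\prod_{i<j}w^{ij}(\Gamma_{ij})$ is admissible.
\end{prop}

\begin{proof}
The assertion on limits is clear. If $w,w'$ are admissible, then $ww'$ is consistent and rotation invariant, and $\chi_w\chi_{w'}$ is positive definite on $F$ by Schur's theorem. As in Speicher's central limit theorem \cite{Sp92}, evaluate this function on a product of $n$ of the elements
$$
s_i=(2K)^{-1/2}\sum_{k\le K}(g_{i,k}+g_{i,k}^{-1}).
$$
Only $O(K^{(n-1)/2})$ monomials which are not quadratic contribute, each with modulus at most one. Each pairing $\Gamma\le\ker d$ comes from $(1+o(1))(2K)^{n/2}$ quadratic monomials. By \eqref{quad} the moments converge to the functional of Corollary~\ref{semi} for $ww'$, which is therefore positive.

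Finally, $\Gamma\mapsto w^{ij}(\Gamma_{ij})$ is admissible, since it describes the tensor product of the $w^{ij}$-product with the remaining algebras. For each $\Gamma$ only finitely many of these factors differ from $1$.
\end{proof}

\section{Fractional values of $\epsilon$}\label{values}

\begin{thm}\label{exist}
For every symmetric matrix $\epsilon$ with off-diagonal entries in $[0,\frac12]\cup\{1\}$ there is a multiplicative admissible weight $w$ with $\epsilon_{ij}(w)=\epsilon_{ij}$ for all $i\ne j$.
\end{thm}

The idea is to let the second algebra commute with the sum of $1/\epsilon_{12}$ free copies of the first. The free compressions of Nica and Speicher give a meaning to a fractional number of copies, and commutation is imposed by an amalgamated free product of the kind used by Popa \cite{Po}.

\begin{proof}
By Proposition~\ref{schur} we may assume that $I=\{1,2\}$. The values $0$ and $1$ are given by the free and the tensor product. So let $\epsilon_{12}=1/(s+1)$ with $s\ge1$ real.

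Step 1: the model. Let $D=D_1*D_2$ be a free product of two diffuse tracial von Neumann algebras. Take a copy of $D$ and a projection $p$ of trace $1/s$ free from it. Let $R$ be the compression by $p$ of the algebra they generate, with normalized trace, and let $N=D*R$. For $a\in D$ put $Z_0(a)=a\in D$ and $Z_1(a)=s\,pap\in R$, and put $s_0=1$, $s_1=s$. By the compression formula \cite[Theorem 14.10]{NS},
\begin{equation}\label{Zcum}
\kappa\big(Z_{z_1}(a_1),\dots,Z_{z_n}(a_n)\big)=
\begin{cases}s_{z_1}\kappa(a_1,\dots,a_n)&\text{if }z_1=\dots=z_n,\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $L\subset N$ be the von Neumann algebra generated by the elements $X(a)=Z_0(a)+Z_1(a)$. We take $A_1=D$, any diffuse tracial $A_2$, and
$$
A=N*_L(L\bar\otimes A_2).
$$

Step 2: the expectation onto $L$. For $z\in\{0,1\}^n$ and centered arguments define multilinear maps $W_z$ by $W_\emptyset=1$, $W_y=Z_y$ for $y\in\{0,1\}$, and
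\begin{equation}\label{wick}
\begin{split}
Z_y(a)W_z(a_1,\dots,a_n)&=W_{yz}(a,a_1,\dots,a_n)\\
&\quad+\delta_{y,z_1}W_z((aa_1)^\circ,a_2,\dots,a_n)\\
&\quad+\delta_{y,z_1}(s_y-\delta_{y,z_2})\phi(aa_1)W_{z_2\cdots z_n}(a_2,\dots,a_n),
\end{split}
\end{equation}
where $\delta_{y,z_2}=0$ if $n=1$. We claim that, for strings of any lengths,
\begin{equation}\label{orth}
\langle W_z(\ba),W_{z'}(\bb)\rangle=\delta_{z,z'}\,\nu_z\prod_r\langle a_r,b_r\rangle,
\end{equation}
where $\nu_z=s_{z_1}\prod_{r\ge2}(s_{z_r}-\delta_{z_{r-1},z_r})$ and $\nu_\emptyset=1$.

By \eqref{Zcum} and \eqref{wick} both sides are polynomials in $s$, so we may take $s$ to be an integer. Then $(Z_0,Z_1)$ has the distribution of $(\lambda_0,\lambda_1+\dots+\lambda_s)$, where the $\lambda_k$ are the embeddings of $D$ in its $(s+1)$-fold free product. In this model \eqref{wick} is solved by
$$
W_z(\ba)=\sum\lambda_{k_1}(a_1)\cdots\lambda_{k_n}(a_n),
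$$
summed over the sequences with $k_r\ne k_{r+1}$ in which $k_r=0$ exactly when $z_r=0$. There are $\nu_z$ such sequences, and \eqref{orth} follows from freeness.

Put $W^{(n)}=\sum_{z\in\{0,1\}^n}W_z$. Summing \eqref{wick} over $y$ and $z$ gives a recursion of the same form for $X$ and the $W^{(n)}$, the last coefficient being $s+1$ for $n=1$ and $s$ for $n>1$. So the values of the $W^{(n)}$ span the $*$-algebra generated by $X(D)$. Since $\sum_{z\in\{0,1\}^n}\nu_z=(s+1)s^{n-1}$, we conclude from \eqref{orth} that
\begin{equation}\label{EL}
E_L\big(W_z(\ba)\big)=\frac{\nu_z}{(s+1)s^{n-1}}\,W^{(n)}(\ba)\qquad(n\ge1).
\end{equation}

Step 3: the weight. Call a linear map $D^{\otimes m}\to D^{\otimes n}$ \emph{planar} if it is a linear combination of composites of three operations: multiplying two neighbouring factors, applying $\phi$ to a factor, and inserting a factor $1$. Centering a factor is planar, and planar maps $D^{\otimes m}\to\mathbb C$ lie in $\mathcal V_m(D)$. Extend $W_z$ to $D^{\otimes n}$ by centering its arguments, and let $\mathcal M_m$ be the span of the maps $W_z\circ S:D^{\otimes m}\to N$ with $S$ planar. By \eqref{orth} and \eqref{EL},
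$$
\phi\circ\mathcal M_m\subset\mathcal V_m(D),\qquad E_L\circ\mathcal M_m\subset\mathcal M_m .
$$
By \eqref{wick}, read in both directions, and by $Z_y(a)=Z_y(a^\circ)+s_y\phi(a)$, we get the same span if $W_z(\ba)$ is replaced by $Z_{z_1}(a_1)\cdots Z_{z_n}(a_n)$. Hence the product of a map in $\mathcal M_m$ and a map in $\mathcal M_{m'}$, in consecutive arguments, belongs to $\mathcal M_{m+m'}$.

Write the product of a word in $A_1,A_2$ as $x_0b_1x_1\cdots b_nx_n$, where $b_k\in A_2$ and the $x_k$ are possibly empty products of the consecutive letters $a_1,\dots,a_m\in D$. For each $\sigma\in\NC_n$, the map $\ba\mapsto E_\sigma(x_0,\dots,x_n)$ lies in $\mathcal M_m$. There are thus unique coefficients such that
\begin{equation}\label{defw}
\phi\big(E_\sigma(x_0,\dots,x_n)\big)=\sum_{\pi\in\NC_m}w(\pi\cup\sigma)\,\kappa^\pi(\ba),
\end{equation}
where $\pi\cup\sigma$ is the layered partition with restrictions $\pi$ and $\sigma$. By \eqref{amalg}, formula \eqref{free} holds. By linear independence $w=1$ on constant decorations, so $w$ is admissible by Proposition~\ref{transfer}. For centered unitaries $a\in A_1$ and $b\in A_2$, \eqref{amalg} and \eqref{EL} give
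$$
\epsilon_{12}(w)=\phi(a^*bab^*)=\phi(a^*E_L(a))=\frac1{s+1}.
$$

Step 4: multiplicativity. Juxtapose two words whose letters of colour $1$ lie in $D_1$ and in $D_2$ respectively, and let $\sigma$ be the juxtaposition of partitions $\sigma_1,\sigma_2$ of their letters of colour $2$. Then $E_\sigma=E_{\sigma_1}E_{\sigma_2}$. By Step 3, the factor $E_{\sigma_k}$ lies in the algebra generated by $Z_0(D_k)$ and $Z_1(D_k)$. These two algebras are free by \eqref{Zcum}, so the left hand side of \eqref{defw} factorizes. On the right hand side only juxtapositions $\pi$ contribute, because $D_1$ and $D_2$ are free. Comparing coefficients shows that $w$ factorizes over juxtaposition. Being rotation invariant, it is multiplicative.
\end{proof}

The weights just constructed are computable from \eqref{wick} and \eqref{EL}, but we have no closed formula for them. On a large part of the range one can use \eqref{genus} instead.

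Consider the vector space spanned by the noncrossing pairings of $2r$ points on the boundary of a disc. Let $\langle\Delta,\Delta'\rangle_\delta$ be $\delta$ to the number of loops formed by gluing the pairings $\Delta$ and $\Delta'$ along the boundary. By the theorem of Jones \cite{Jo} (see also \cite{We}), for $\delta\ge1$ these Temperley--Lieb forms are positive semidefinite for all $r$ if and only if $\delta\ge2$ or $\delta=2\cos(\pi/m)$ with an integer $m\ge3$.

\begin{thm}\label{jones}
Let $\epsilon$ be symmetric with entries in $[0,1]$. Then $w_\epsilon$ is admissible if and only if, for all $i\ne j$,
$$
\epsilon_{ij}\in\Big[0,\frac14\Big]\cup\Big\{\frac1{4\cos^2(\pi/m)}:m=3,4,5,\dots\Big\}.
$$
\end{thm}

The proof uses diagrams with strings on both sides of a line, as in the symmetric enveloping algebra of Curran, Jones and Shlyakhtenko \cite{CJS}.

\begin{proof}
By restriction and Proposition~\ref{schur} we may assume that $I=\{1,2\}$. Leaving aside the free product, write $\epsilon_{12}=\delta^{-2}$ with $\delta\ge1$. A layered pairing of $n$ points then has weight $\delta^{f(\Gamma)-1-n/2}$.

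Place the points on a horizontal line and cut the line at each of them. Bend the two loose ends upwards for colour $1$ and downwards for colour $2$. For each pair $\{k,l\}$, draw two parallel arcs, joining the gap after $k$ to the gap before $l$ and the gap after $l$ to the gap before $k$. The picture has no crossings, and it has $f(\Gamma)$ loops once the line is closed through infinity.

Let $h$ be a half-partition of $m$ points whose closed blocks are pairs and whose open blocks are singletons. Draw it in the same way in a rectangle, letting the loose ends of the open points run to the top or bottom side. Replace each closed loop by a factor $\delta$ and multiply by $\delta^{-m/2}$. We obtain a positive multiple $\Delta_h$ of a noncrossing pairing of boundary points which depend only on the type of $h$, and
\begin{equation}\label{TL}
w_\epsilon(h^*h')=\delta^{-1}\langle\Delta_{h'},\Delta_h\rangle_\delta .
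\end{equation}
Send a monomial in $s_1,s_2$ to the sum of all $\Delta_h$ with its decoration, different types being orthogonal. By \eqref{TL}, the sesquilinear form of the functional in Corollary~\ref{semi} is the pullback of $\delta^{-1}\langle\,,\rangle_\delta$. This proves sufficiency.

Conversely, let $w_\epsilon$ be admissible. For a noncrossing partition $\rho$ of $\{0,1,\dots,r\}$, form a monomial $x_\rho$ in $F$ as follows. Start from $g_{1,1}\cdots g_{1,r}$. For each block not containing $0$, insert a new generator of colour $2$ just before its first letter, and the inverse just after its last letter. Let $h_\rho$ be the half-partition with these pairs closed and the $r$ letters of colour $1$ open. The inner arc of a pair closes up the piece of line which carries the corresponding block, and the outer arc lets the rest of the line bypass it. Thus $\Delta_{h_\rho}$ joins the right end of $k$ to the left end of $\rho(k)$ for every $k$, where the two ends of the line count as those of $0$. This is the usual bijection from noncrossing partitions of $r+1$ points onto noncrossing pairings of $2r+2$ points.

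Take $K$ copies of each $x_\rho$, all with disjoint sets of generators of colour $2$, and let $y_\rho$ be their average. By \eqref{quad} and \eqref{TL},
$$
\chi_{w_\epsilon}(y_\rho^*y_{\rho'})=\delta^{-1}\langle\Delta_{h_{\rho'}},\Delta_{h_\rho}\rangle_\delta+O(1/K).
$$
Hence all Temperley--Lieb forms are positive semidefinite.
\end{proof}

\section{Mixed cumulants and independence}\label{vanishing}

We first formulate, without cumulants, the property which their vanishing detects.

\begin{defn}
Let $(A_i)_{i\in I}$ be von Neumann subalgebras of a tracial von Neumann algebra $(A,\phi)$. A \emph{link} of $A_j$ is a von Neumann subalgebra $L\subset A$ such that
\begin{itemize}
\item $al=la$ and $\phi(al)=\phi(a)\phi(l)$ for all $a\in A_j$ and $l\in L$;
\item $L\vee A_j$ and $L\vee\bigvee_{i\ne j}A_i$ are free with amalgamation over $L$.
\end{itemize}
\end{defn}

For an $\epsilon$-independent family, the algebra generated by the $A_i$ with $i\neq j$ and $\epsilon_{ij}=1$ is a link of $A_j$. This is the decomposition of graph products due to Caspers and Fima \cite{CF}.

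\begin{thm}\label{main}
Let $(A_i)_{i\in I}$ be a diffuse family, and let $X_i=X_i^*$ generate the von Neumann algebra $A_i$. The following are equivalent:
\begin{itemize}
\item[(i)] Every $A_j$ has a link.
\item[(ii)] The mixed cumulants of some weight with free diagonal vanish on the $A_i$.
\item[(iii)] The mixed cumulants of some consistent weight vanish on the $X_i$.
\end{itemize}
The weight is then unique and admissible, and every admissible weight occurs for some diffuse family.

Let moreover $w$ be any weight, with free diagonal or not, whose mixed cumulants vanish on the $A_i$, and put $\epsilon_{ij}=\epsilon_{ij}(w)$ for $i\neq j$. Then $\epsilon_{ij}=\epsilon_{ji}\in[0,1]$, and:
\begin{itemize}
\item[(a)] If all $\epsilon_{ij}$ lie in $\{0,1\}$, the $A_i$ are $\epsilon$-independent.
\item[(b)] If $w$ is multiplicative, all $\epsilon_{ij}$ lie in $[0,\frac12]\cup\{1\}$. Conversely, every symmetric matrix with such entries comes from a multiplicative admissible weight.
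\end{itemize}
\end{thm}

The proof rests on two lemmas.

\begin{lem}\label{link}
If a diffuse family satisfies \eqref{free}, every $A_j$ has a link.
\end{lem}

\begin{proof}
Put $D=A_j$ and $P=E_{D'\cap A}$. For $\bx\in A^n$ consider the form $F_\bx(\ba)=\phi(a_1x_1\cdots a_nx_n)$ on $D^n$. Call a selfadjoint set $S\ni1$ \emph{good} if $F_\bx\in\mathcal V_n(D)$ for all $n$ and all $\bx\in S^n$. By \eqref{free}, $\{1\}\cup\bigcup_{i\ne j}A_i$ is good. Setting an argument equal to $1$ maps $\mathcal V_n(D)$ into $\mathcal V_{n-1}(D)$, so a good set generates a good algebra. Since $\mathcal V_n(D)$ is finite-dimensional, it even generates a good von Neumann algebra.

The unitaries $u_k=u_{j,k}$ tend weakly to zero. Let $T(x)$ be the weak limit of $u_kxu_k^*$ along a fixed free ultrafilter. Suppose that $F_\bx=\sum_{\pi\in\NC_n}c_\pi\phi^\pi$, and let $\bx'$ arise by replacing $x_r$ with $T(x_r)$, where $r<n$. Then
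\begin{equation}\label{key}
F_{\bx'}=\sum_{\pi:\ r\sim_\pi r+1}c_\pi\phi^\pi .
\end{equation}
To see this, substitute $a_ru_k$ and $u_k^*a_{r+1}$ in $F_\bx$. If $r$ and $r+1$ lie in one block of $\pi$, the unitaries cancel. Otherwise the factor containing $u_k$ tends to zero and the other factors stay bounded.

Let $N$ be a good von Neumann algebra. Appending $a_{n+1}=x_{n+1}=1$ and using \eqref{key} repeatedly, we see that $N\cup T(N)$ is good. For $x\in N$ and a unitary $v\in D$, formula \eqref{key} with $\bx=(x,T(x)^*)$ shows that $\phi(vT(x)v^*T(x)^*)$ does not depend on $v$. It therefore equals $\|T(x)\|_2^2$, so that $vT(x)v^*=T(x)$. Since $P(u_kxu_k^*)=P(x)$, we get $T(x)=PT(x)=P(x)$. Thus $N\vee P(N)$ is good. Iterating and taking the closure of the union, we find a good von Neumann algebra $N$ which contains all $A_i$, $i\ne j$, and satisfies $P(N)\subset N$.

Put $L=N\cap D'$, so that $T=P=E_L$ on $N$. Goodness for $n=1$ gives $\phi(ax)=\phi(a)\phi(x)$ for $a\in D$, $x\in N$. Let $\bx\in N^n$ satisfy $E_L(x_r)=0$ for all $r<n$. By \eqref{key} and linear independence, $c_\pi=0$ whenever $\pi$ joins two neighbours $r,r+1$. Every other noncrossing partition has a singleton, because it has a block which is an interval. Hence $F_\bx(\ba)=0$ when all $a_k$ are centered.

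The kernel of $E_L$ in $L\vee D$ is densely spanned by the products $al$ with $a\in D$ centered and $l\in L$. Absorbing the factors $l$ in the $x_r$, and using the trace property to move an initial factor from $N$ into $x_n$, we conclude that alternating products of elements of $L\vee D$ and $N$ in the kernel of $E_L$ are orthogonal to $L$. This is freeness over $L$.
\end{proof}

In the next lemma monomials are formed from the generators $u_{i,k}$ and their inverses. We let $M$ be the von Neumann algebra generated by all $G_i$, and put $P_j=E_{G_j'\cap M}$.

\begin{lem}\label{average}
Suppose that the mixed cumulants of a weight $w$ vanish on a diffuse family, and let $x,y,z$ be monomials.
\begin{enumerate}
\item The sequence $u_{j,k}xu_{j,k}^*$ converges weakly to $P_j(x)$. If $u$ or $u^*$ is a generator of $G_j$ which occurs neither in $x$ nor in $y$, then $\phi(uxu^*y)=\phi(P_j(x)y)$.
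\item For $i\ne j$ and $1\ne g\in G_i$ we have $\|P_j(g)\|_2^2=\epsilon_{ij}(w)=\epsilon_{ji}(w)$.
\item If $w$ is multiplicative and no generator in $y$ occurs in $x$ or $z$, then $\phi(xyz)=\phi(y)\phi(xz)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{van}, moments of words in the groups are invariant under automorphisms of each $G_i$ separately. So for large $k$ the number $\phi(u_{j,k}xu_{j,k}^*y)$ equals $\phi(uxu^*y)$, and it is unchanged if $u_{j,k}$ is replaced by $vu_{j,k}$ for a fixed $v\in G_j$. The weak limit thus exists and commutes with $G_j$. It has the same image under $P_j$ as $x$, so it is $P_j(x)$.

(2) By (1), $\|P_j(g)\|_2^2=\phi(ugu^*g^*)=\phi(gu^*g^*u)$. Singletons contribute zero in the first sum of \eqref{van}, so these moments are $\epsilon_{ji}(w)$ and $\epsilon_{ij}(w)$.

(3) Let $\ba$ be the sequence of letters of $xyz$ and $J$ the interval occupied by $y$. Say that a set straddles if it meets both $J$ and its complement. We claim that $k_w(a_V)=0$ for every straddling set $V$ of one colour, and use induction on $|V|$. In the cumulant expansion of $\phi(a_V)$, the partitions with several blocks, one of them straddling, contribute zero. By multiplicativity, those without a straddling block add up to $\phi(a_{V\cap J})\phi(a_{V\setminus J})$. This equals $\phi(a_V)$, since the generators of one colour are independent, and the claim follows. Applying the same factorization to the first sum of \eqref{van} proves (3).
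\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Step 1: the equivalences. Lemma~\ref{link} shows that (ii) implies (i). Assume (i), fix $d$, and let $\Phi(\ba)=\phi(a_1\cdots a_n)$. For a colour $j$ which occurs $m$ times, choose tensors $t_\pi\in A_j^{\otimes m}$ dual to the linearly independent forms $\kappa^\pi$, $\pi\in\NC_m$. By \eqref{amalg}, $\Phi$ lies in $\mathcal V_m(A_j)$ when the arguments of the other colours are fixed. In other words, $\Phi=\sum_\pi\kappa^\pi\otimes\Phi(t_\pi,\,\cdot\,)$. Using this identity for each colour in turn gives \eqref{free} with scalar coefficients. They are unique by linear independence, and in particular equal to $1$ for constant $d$. This proves (ii).

By Proposition~\ref{transfer}, the weight in (ii) is admissible, which gives (iii). Conversely, (iii) implies (ii) by Proposition~\ref{product} and normality. That all admissible weights occur was observed at the beginning of Section~\ref{semigroup}. Lemma~\ref{average}(2) gives $\epsilon_{ij}=\epsilon_{ji}\in[0,1]$.

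Step 2: proof of (a). By Lemma~\ref{average}(2), $G_i$ and $G_j$ commute if $\epsilon_{ij}=1$, while $P_j$ vanishes on $G_i\setminus\{1\}$ if $\epsilon_{ij}=0$. We show by induction on the length that the trace of a quadratic monomial $x$ is determined by $\epsilon$.

Choose a shortest segment $uzu^*$ of $x$ with $u$ a letter, say of colour $j$. No generator occurs twice in $z$. If $z$ has no letter of a colour $i\neq j$ with $\epsilon_{ij}=0$, then $u$ commutes with $z$ and we cancel it. Otherwise write $z=z'vz''$, where $v\in G_i$ is the last such letter. Since $z''$ commutes with $u$, two applications of Lemma~\ref{average}(1) give
$$
\|P_j(z)\|_2^2=\phi(uzu^*z^*)=\phi(uz'\,vu^*v^*\,z'^*)=\phi(uz'P_i(u^*)z'^*)=0 .
$$
A third application gives $\phi(x)=0$, which completes the induction.

The product of the word \eqref{test} is a quadratic monomial, with trace $\sum_{\Gamma\le\Theta\le\ker d}c_w(\Theta)$. By M\"obius inversion, all coefficients $c_w$ are determined by $\epsilon$. The same argument applies to $w_\epsilon$, which is admissible by Theorem~\ref{jones}. Hence $c_w=c_{w_\epsilon}$, and the joint distribution of the $A_i$ is their $w_\epsilon$-product. As $\phi$ is faithful, Theorem~\ref{nocomm} yields (a).

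Step 3: proof of (b). The converse part is Theorem~\ref{exist}. For the direct part put $q=\epsilon_{ij}$, $P=P_j$, and $\eta(g)=P(g)-qg$ for $1\ne g\in G_i$. Lemma~\ref{average}(2) gives
$$
\phi(P(g)g^*)=q,\qquad\|\eta(g)\|_2^2=q(1-q).
$$
Let $g_1,g_2$ be different generators of $G_i$ and $g_3=(g_1g_2)^*$. Let $B_1$ be the von Neumann algebra generated by $g_1$ and the $u_{j,k}$ with $k$ odd, and $B_2$ the one generated by $g_2$ and the $u_{j,k}$ with $k$ even. By Lemma~\ref{average}(1) and (3), we have $P(g_r)\in B_r$ for $r=1,2$, and $\phi(x_1x_2)=\phi(x_1)\phi(x_2)$ for $x_r\in B_r$. Consequently
\begin{gather*}
\|\eta(g_1)\eta(g_2)\|_2^2=\phi\big(\eta(g_1)^*\eta(g_1)\,\eta(g_2)\eta(g_2)^*\big)=q^2(1-q)^2,\\
\phi\big(P(g_1)P(g_2)g_3\big)=\phi\big(g_1^*P(g_1)\,P(g_2)g_2^*\big)=q^2 .
\end{gather*}
If $P$ is applied to exactly one factor of $g_1g_2g_3=1$, the trace is $q$. If it is applied to two factors, the trace is the same as when it is applied to all three, since $P$ is a conditional expectation. So it is $q^2$ in these four cases. Therefore
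$$
\phi\big(\eta(g_1)\eta(g_2)\eta(g_3)\big)=q^2-3q\cdot q^2+3q^2\cdot q-q^3=q^2(1-q).
$$
The Cauchy--Schwarz inequality now gives $q^2(1-q)\le(q(1-q))^{3/2}$. For $0<q<1$ this means $q\le1-q$.
\end{proof}

\begin{rmk}
The restriction in (b) does not depend on assuming a trace. Let $\phi$ be any state on a $*$-algebra generated by groups of unitaries $G_i$ as in Section~\ref{prelim}, and suppose that the mixed cumulants of a multiplicative weight vanish on them. Lemma~\ref{average}(3) and the invariance under automorphisms remain valid. For a quadratic monomial $uxu^*y$ and a new generator $v$ of the colour of $u$, they give
\begin{align*}
\phi(uxu^*y)&=\phi(vuxu^*yv^*)=\phi(uxu^*\,vyv^*),\\
\phi(xu^*yu)&=\phi(vxu^*yuv^*)=\phi(vxv^*\,uyu^*),
\end{align*}
by the substitutions $u\mapsto v^*u$ and $u\mapsto u^*v$ respectively. The right hand sides agree. By \eqref{test}, $c_w$ is rotation invariant, so $\phi$ is a trace, and (b) applies in the GNS representation.
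\end{rmk}

\begin{rmk}
Multiplicativity cannot be dropped from (b): convex combinations of the free and the tensor product, together with Proposition~\ref{schur}, realize all symmetric matrices with entries in $[0,1]$. Nor can diffuseness simply be dropped from the theorem. On $\mathbb C^2$ with the uniform trace, the forms $\phi^\pi$ of the interval partitions span all flip-invariant forms. So the algebras generated by two anticommuting symmetries in $M_2(\mathbb C)$ satisfy \eqref{free} for some weight, and $\epsilon_{12}=-1$.
\end{rmk}

We end with the case of weights with values $0$ and $1$, which is a converse to the theorem of \cite{EPS}: on diffuse families, no other set of partitions leads to a different independence.

\begin{cor}
Let $\mathcal S$ be any set of decorated partitions containing those with at most one block, and define cumulants by summing over $\mathcal S$. If the mixed cumulants vanish on a diffuse family, then this family is $\epsilon$-independent, where $\epsilon_{ij}=1$ exactly when $\mathcal S$ contains the crossing decorated by $(i,j,i,j)$. In particular, the idempotents in the semigroup of admissible weights are precisely the $w_\epsilon$ with $\epsilon_{ij}\in\{0,1\}$.
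\end{cor}

\begin{thebibliography}{99}

\bibitem{An} M. Anshelevich, \emph{Partition-dependent stochastic measures and $q$-deformed cumulants}, Doc. Math. 6 (2001), 343--384.

\bibitem{AMV} O. Arizmendi, S. R. Mendoza, J. Vazquez-Becerra, \emph{BMT independence}, arXiv:2309.04123.

\bibitem{BL} F. Benaych-Georges, T. L\'evy, \emph{A continuous semigroup of notions of independence between the classical and the free one}, Ann. Probab. 39 (2011), 904--938.

\bibitem{Bi} P. Biane, \emph{Some properties of crossings and partitions}, Discrete Math. 175 (1997), 41--53.

\bibitem{BS} M. Bo\.zejko, R. Speicher, \emph{Interpolations between bosonic and fermionic relations given by generalized Brownian motions}, Math. Z. 222 (1996), 135--160.

\bibitem{CF} M. Caspers, P. Fima, \emph{Graph products of operator algebras}, J. Noncommut. Geom. 11 (2017), 367--411.

\bibitem{CJS} S. Curran, V. F. R. Jones, D. Shlyakhtenko, \emph{On the symmetric enveloping algebra of planar algebra subfactors}, Trans. Amer. Math. Soc. 366 (2014), 113--133.

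\bibitem{DGSV} C. Diaz-Aguilera, T. Gaxiola, J. Santos, C. Vargas, \emph{Combinatorics of NC-probability spaces with independent constants}, arXiv:2109.06019.

\bibitem{EPS} K. Ebrahimi-Fard, F. Patras, R. Speicher, \emph{$\epsilon$-noncrossing partitions and cumulants in free probability}, arXiv:1612.02671.

\bibitem{GV} M. Gerhold, P. Var\v so, \emph{Towards a classification of multi-faced independences: a combinatorial approach}, arXiv:2301.01816.

\bibitem{GJ} N. Gilliers, D. Jekel, \emph{Bigraph independence: a mixture of the five natural independences}, arXiv:2601.15215.

\bibitem{Jo} V. F. R. Jones, \emph{Index for subfactors}, Invent. Math. 72 (1983), 1--25.

\bibitem{LM} H. van Leeuwen, H. Maassen, \emph{An obstruction for $q$-deformation of the convolution product}, J. Phys. A 29 (1996), 4741--4748.

\bibitem{Ml} W. M\l otkowski, \emph{$\Lambda$-free probability}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 7 (2004), 27--41.

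\bibitem{Ni} A. Nica, \emph{A one-parameter family of transforms, linearizing convolution laws for probability distributions}, Comm. Math. Phys. 168 (1995), 187--207.

\bibitem{NSS} A. Nica, D. Shlyakhtenko, R. Speicher, \emph{Operator-valued distributions. I. Characterizations of freeness}, Int. Math. Res. Not. 2002, no. 29, 1509--1538.

\bibitem{NS} A. Nica, R. Speicher, \emph{Lectures on the combinatorics of free probability}, Cambridge University Press, 2006.

\bibitem{Po} S. Popa, \emph{Markov traces on universal Jones algebras and subfactors of finite index}, Invent. Math. 111 (1993), 375--405.

\bibitem{Sp92} R. Speicher, \emph{A non-commutative central limit theorem}, Math. Z. 209 (1992), 55--66.

\bibitem{Sp93} R. Speicher, \emph{Generalized statistics of macroscopic fields}, Lett. Math. Phys. 27 (1993), 97--104.

\bibitem{Sp97} R. Speicher, \emph{On universal products}, Fields Inst. Commun. 12 (1997), 257--266.

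\bibitem{SW} R. Speicher, J. Wysocza\'nski, \emph{Mixtures of classical and free independence}, Arch. Math. 107 (2016), 445--453.

\bibitem{We} H. Wenzl, \emph{On sequences of projections}, C. R. Math. Rep. Acad. Sci. Canada 9 (1987), 5--9.

\end{thebibliography}

\end{document}
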